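\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\nn}{\mathsf n}
\newcommand{\tO}{\widetilde O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Superfluorescence in the quantum MB model]{Superfluorescence in the quantum Maxwell--Bloch model by an operator Riemann--Hilbert problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Since the 1970s the superfluorescence of a long sample of $N$ inverted atoms has been described by a mixed problem for the Maxwell--Bloch (MB) equations, in which a small initial polarization stands for the vacuum fluctuations. Gabitov, Zakharov and Mikhailov solved the mixed problem approximately, and Kotlyarov reduced it to a matrix Riemann--Hilbert (RH) problem. Its validity in the nonlinear stage of the emission has remained an assumption. We prove it for the photon count of $N$ atoms coupled to a unidirectional quantized field, for an arbitrary line shape and for times up to $N^{o(1)}$, far beyond the delay time of order $\log^2N$. We then find the exact threshold of superfluorescence, the total emitted energy and, for a sharp line, the whole emission curve. For symmetric unimodal lines above the threshold we prove that the emission begins with a train of $\operatorname{sech}^2$ pulses whose common delay has a Gumbel distribution. The proofs rest on an RH problem with operator entries, which follows from the Yang--Baxter relation and has the same triangular jump as the classical problem.
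\end{abstract}
\maketitle

\section{Introduction}

A long sample of $N$ two-level atoms, all prepared in the upper level, stays dark for a while and then releases its energy in a train of intense pulses. This is superfluorescence \cite{Di,GH}. Its accepted description uses the Maxwell--Bloch (MB) equations
\begin{equation}\label{MB}
\cE_x=\langle\rho\rangle,\qquad \rho_t+2\ii\la\rho=\cN\cE,\qquad \cN_t=-\Re(\bar\cE\rho).
\end{equation}
Here $x\in[0,1]$ is the position, $t$ is the retarded time, $\cE$ is the field, $\rho$ is the polarization and $\cN$ is the inversion. The brackets denote the average over the detunings $\la_1,\dots,\la_N\in\mathbb R$ of the atoms. Put
\[
\ep=N^{-1/2}=e^{-\ell},\qquad \ell=\tfrac12\log N .
\]
The inverted medium is a stationary solution of \eqref{MB}, so the emission has to be started by hand. One poses the mixed problem
\begin{equation}\label{mixed}
\cE(t,0)=0,\qquad \rho(0,x,\la)=\sin\theta_0,\qquad \cN(0,x,\la)=\cos\theta_0
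\end{equation}
with the tipping angle $\theta_0=2\arctan\ep$. After the substitution $\cE=\int_0^x\langle\rho\rangle$ this is an ordinary differential equation in a space of continuous functions of $x$. It preserves $\cN^2+|\rho|^2=1$ and so has a unique global solution. The fraction of the energy released by time $t$ is
\[
\mu^c(t)=\frac12\int_0^1\langle1-\cN(t,x,\la)\rangle\,\dd x .
\]

The system which \eqref{MB}, \eqref{mixed} are meant to describe is quantum. Its state space is $\cH=(\mathbb C^2)^{\otimes N}\otimes\mathcal F$, where $\mathcal F$ is the boson Fock space over $L^2(\mathbb R_+)$, with annihilation process $b_t$. Let $e_1,e_2$ be the upper and lower levels, let $\sigma^-=e_2e_1^\dag$, $\sigma^+=e_1e_2^\dag$, and let an index $j$ indicate the atom. The field meets the atoms in the order $1,\dots,N$. In the interaction picture and in retarded time the Schr\"odinger equation is \cite{Ca,Ga}
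\begin{equation}\label{U}
\dd U=(L\,\dd b^\dag-L^\dag\dd b+K\,\dd t)U,\qquad U(0)=I,
\end{equation}
\[
L=\ep\sum_j\sigma_j^-,\qquad
K=-\ii\sum_j\la_j\sigma_{3,j}-\frac{\ep^2}2\sum_j\sigma_j^+\sigma_j^--\ep^2\sum_{j>k}\sigma_j^+\sigma_k^- .
\]
In these units an isolated atom has lifetime $N$. The initial state is $\Omega=e_1^{\otimes N}\otimes\text{vacuum}$. Let $\Lambda_t$ count the photons in $[0,t]$. The operators $N^{-1}U(t)^\dag\Lambda_tU(t)$ commute. In the state $\Omega$ they define a nondecreasing random process $\mu_N(t)\in[0,1]$, the number of photons registered behind the sample divided by $N$.

Throughout the paper we assume that
\begin{equation}\label{nu}
\nu_N:=\frac1N\sum_j\delta_{\ell\la_j}\quad\text{converges weakly to a probability measure }\nu .
\end{equation}
The pulses last for a time of order $\ell$, so $1/\ell$ is the line width at which dephasing competes with the emission. All narrower lines give $\nu=\delta_0$.

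The classical side of the problem is well developed. The ringing solution of \eqref{MB} goes back to Burnham and Chiao \cite{BC}, and the Ablowitz--Kaup--Newell--Segur (AKNS) representation to \cite{AKN}. Gabitov, Zakharov and Mikhailov \cite{GZM} treated superfluorescence by an approximate solution of the mixed problem. Kotlyarov \cite{K} linearized the mixed problem completely by a matrix Riemann--Hilbert (RH) problem. Asymptotics of classical inverted media were obtained in \cite{MN,LM,KM}.

The link with \eqref{U} was worked out by Polder, Schuurmans and Vrehen \cite{PSV} and by Haake et al.\ \cite{H1,H2}. They solved the linearized quantum equations and assumed classical behavior afterwards. This led to the tipping angle of order $N^{-1/2}$, the delay $\frac1{16}\log^2N$ and its statistics, and to a criterion for the transition to amplified spontaneous emission \cite{SP}. The model \eqref{U} is solvable by the Bethe ansatz \cite{RY}. It is now studied experimentally \cite{Li}, numerically \cite{WB} and analytically \cite{ER} in chiral waveguides. A rigorous large-$N$ theory of the burst is known for the permutation-invariant Dicke model, which has neither propagation nor ringing \cite{MTC}. We know of none for an extended medium. The difficulty is that the Gronwall bound for the fluctuations, $N^{-1/2}e^{2\sqrt t}$, becomes useless at the first pulse, when only a vanishing fraction of the energy has left the sample.

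Our aim is to prove the laws of superfluorescence for \eqref{U} itself. There are four results.
\begin{itemize}
\item For every line shape, $\mu_N-\mu^c\to0$ in the mean over any growing time interval inside $[0,N^{o(1)}]$ (Theorem \ref{main}).
\item The fraction of the energy emitted on the time scale $\ell^2$ is the part of $\nu$ lying above the density $2/\pi$ (Theorem \ref{yield}). This is a sharp threshold.
\item For a sharp line, $\mu_N(\tau\ell^2)$ converges uniformly in $\tau\ge0$ to a curve given by elliptic integrals (Theorem \ref{sharp}).
\item For symmetric unimodal lines above the threshold, the emission starts with $\operatorname{sech}^2$ pulses of order $N/\ell$ photons each. We find their positions to $o(\ell)$, including a common random shift with a Gumbel law (Theorem \ref{ring}).
\end{itemize}

We carry over to operators the simultaneous spectral analysis of both AKNS equations, due to Fokas \cite{F} and applied to \eqref{MB} in \cite{K}. The Yang--Baxter relation behind Lemma \ref{global} is the known source of integrability of \eqref{U}. The new step is to read it as an RH problem for vector functions with values in $\cH$, and to divide by the classical solution. The exponentially large jump cancels, and the maximum principle takes the place of the Gronwall inequality.

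We use the following notation. Put $n_j=\sigma_j^-\sigma_j^+$, $\nn=\sum n_j$, $\Lambda=\Lambda_\infty$ and $\hat\mu(t)=N^{-1}U(t)^\dag\nn U(t)$. Since $U$ conserves $\Lambda-\nn$,
\begin{equation}\label{count}
f(\mu_N(t))\Omega=f(\hat\mu(t))\Omega\quad\text{for every bounded function }f .
\end{equation}
Let $\cH_k$ be the subspace where $\nn+\Lambda\le k$. Fix a sequence $t_*=N^{o(1)}$ with $t_*\ge\ell^3$. The symbol $\tO(\ep^p)$ denotes a quantity of norm at most $\ep^pN^{o(1)}$, uniformly for $0\le t\le t_*$ and for the spectral parameter in $|\Re s|\ge1/t_*$. For operators this norm is taken on each fixed $\cH_k$. Matrices with operator entries act on $\mathbb C^2\otimes\cH$. We write $e_j\psi$ for $e_j\otimes\psi$, and the column $X[j]$ is the map $\psi\mapsto X(e_j\psi)$. The number $N$ is always large.

\section{Compatible solutions of the classical and quantum AKNS equations}

Equations \eqref{MB} are the compatibility condition of
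\begin{equation}\label{AKNS}
w_t=\frac12\begin{pmatrix}s&-\cE\\ \bar\cE&-s\end{pmatrix}w,\qquad
w_x=\frac12\Bigl\langle\frac1{s+2\ii\la}\begin{pmatrix}\cN&\rho\\ \bar\rho&-\cN\end{pmatrix}\Bigr\rangle w .
\end{equation}
The spectral parameter of \cite{K} is $z=\ii s/2$. Put
\[
s_j=s+2\ii\la_j,\qquad c_j=\ep^2/s_j,\qquad h_j=c_1+\dots+c_j,\qquad h=h_N .
\]
All $\Re c_j$ have the sign of $\Re s$. We have
\[
h(S/\ell)=\ell G_N(S),\qquad G_N(S)=\int\frac{\dd\nu_N(\la)}{S+2\ii\la}\to G(S)=\int\frac{\dd\nu(\la)}{S+2\ii\la},
\]
uniformly in each half-plane $\Re S\ge c>0$.

Let $Y^c(t,s)$ solve the $t$-equation at $x=1$, with $Y^c(0,s)=I$. Let $X^c(t,s)$ be the transition matrix of the $x$-equation from $0$ to $1$. Both are unimodular, and
\[
\|Y^c\|\le e^{|\Re s|t/2},\qquad \|X^c\|\le e^{|\Re h|/2}.
\]
Going from $(0,0)$ to $(t,1)$ along the sides of the rectangle in the two possible ways gives
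\begin{equation}\label{cglobal}
X^ce^{st\sigma_3/2}\Theta=Y^c\Theta e^{h\sigma_3/2},\qquad
\Theta=\frac1{\sqrt{1+\ep^2}}\begin{pmatrix}1&-\ep\\ \ep&1\end{pmatrix}.
\end{equation}

For the quantum version we need three facts from the Hudson--Parthasarathy calculus \cite{HP,P}. First, an equation of the form \eqref{U} with bounded $L,K$ and $K+K^\dag=-L^\dag L$ has a unique bounded adapted solution for a given initial value, and it is unitary if $U(0)=I$. Second, products obey the It\^o rule $\dd b\,\dd b^\dag=\dd t$, the other products of differentials being zero. Third, for bounded adapted $F$ and vectors with finitely many photons,
\begin{equation}\label{HP}
\Bigl\langle\chi,\int_0^tF\,\dd b\;\psi\Bigr\rangle=\int_0^t\langle\chi,F(y)b(y)\psi\rangle\,\dd y,\qquad
\int_0^\infty\|b(y)\psi\|^2\dd y=\langle\psi,\Lambda\psi\rangle ,
\end{equation}
where $b(y)$ annihilates a photon at $y$. The adjoint formula holds for $\dd b^\dag$.

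The quantum $t$-equation describes an auxiliary atom with a complex detuning:
\begin{equation}\label{V}
\dd V=\Bigl(\ep\sigma^-\dd b^\dag-\ep\sigma^+\dd b+\tfrac12(s\sigma_3-\ep^2\sigma^+\sigma^-)\dd t\Bigr)V,\qquad V(0,s)=I .
\end{equation}
For imaginary $s$ it is of the form \eqref{U}. For every $s$ it is solved by $V(t,s)=V(t,0)\hat V$, where $\hat V_t=\frac s2V(t,0)^\dag\sigma_3V(t,0)\hat V$. Hence $V$ is entire in $s$, and
\begin{equation}\label{Vbound}
\|V(t,s)\|\le e^{|\Re s|t/2},\qquad V(t,s)^{-1}=V(t,-\bar s)^\dag .
\end{equation}
Let $U_j$ be $V(t,-2\ii\la_j)$ acting on the $j$th atom. The It\^o rule gives $U=U_N\cdots U_1$.

The quantum transition matrix of the $x$-equation is
\[
T(s)=R_N\cdots R_1,\qquad R_j=e^{-c_j/2}(I+c_jP_j),\qquad
P_j=\begin{pmatrix}1-n_j&\sigma_j^-\\ \sigma_j^+&n_j\end{pmatrix}.
\]
Here $P_j$ interchanges the auxiliary atom and the $j$th one. Since $P_j^2=I$ and $\sum|c_j|^2=\tO(\ep^2)$,
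\begin{equation}\label{Tbound}
\|T(s)\|\le2e^{\Re h/2}\quad(\Re s\ge1/t_*),\qquad
T(s)^{-1}=\prod_j(1-c_j^2)^{-1}\,T(-\bar s)^\dag .
\end{equation}

\begin{lem}\label{global}
Let $X=U^\dag TU$ and $Y=U^\dag VU$. Then
\[
\Phi:=XV=YT .
\]
\end{lem}

\begin{proof}
Let $s$ be imaginary. The products $U_jV$ and $VU_j$ solve equations of the form \eqref{U} with the same $L=\ep(\sigma^-+\sigma_j^-)$, which commutes with $P_j$. Their drifts $K',K''$ have the form $K_0-\ep^2\sigma_j^+\sigma^-$ and $K_0-\ep^2\sigma^+\sigma_j^-$ with diagonal $K_0$. They agree on $e_1\otimes e_1$ and $e_2\otimes e_2$. In the basis $e_1\otimes e_2$, $e_2\otimes e_1$ of the remaining plane, up to the common scalar term $-\ep^2/2$,
\[
K'=\begin{pmatrix}s_j/2&0\\-\ep^2&-s_j/2\end{pmatrix},\qquad
K''=\begin{pmatrix}s_j/2&-\ep^2\\0&-s_j/2\end{pmatrix}.
\]
Multiplication shows that $(s_j+\ep^2P_j)K'=K''(s_j+\ep^2P_j)$. By uniqueness,
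\[
(s_j+\ep^2P_j)U_jV=VU_j(s_j+\ep^2P_j),
\]
and this extends to all $s$ by analyticity. As $R_j$ commutes with $U_k$ for $k\ne j$, we can move $V$ through the atoms one at a time. The result is $TUV=VUT$.
\end{proof}

\section{Transition matrices and spectral operators}

The matrices $X,Y$ contain the unknown dynamics. The matrices $T,V$ contain only the initial and boundary data, and we shall apply them only to vectors with few excitations. The entries of $T^{\pm1}$ and $V^{\pm1}$ map $\cH_k$ into $\cH_{k+1}$, because $T$ conserves $\Lambda$ and $\nn+\sigma^-\sigma^+$, and $V$ conserves $\nn$ and $\Lambda+\sigma^+\sigma^-$. So the estimates below can be multiplied and passed to adjoints.

\begin{lem}\label{born}
We have
\begin{align*}
T&=e^{h\sigma_3/2}\begin{pmatrix}1&\sum c_je^{-h_j}\sigma_j^-\\ \sum c_je^{h_j}\sigma_j^+&1\end{pmatrix}+e^{|\Re h|/2}\,\tO(\ep^2),\\
V&=e^{st\sigma_3/2}\begin{pmatrix}1&-\ep\int_0^te^{-sy}\dd b_y\\ \ep\int_0^te^{sy}\dd b_y^\dag&1\end{pmatrix}+e^{|\Re s|t/2}\,\tO(\ep^2).
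\end{align*}
\end{lem}

\begin{proof}
Write $R_j=e^{c_j\sigma_3/2}+Q_j$, where
\[
Q_j=c_j(\sigma^+\sigma_j^-+\sigma^-\sigma_j^+-\sigma_3n_j)+O(|c_j|^2).
\]
The partial products $T_m=R_m\cdots R_1$ satisfy
\begin{equation}\label{duh}
T_m=e^{h_m\sigma_3/2}+\sum_{j\le m}e^{(h_m-h_j)\sigma_3/2}Q_jT_{j-1}.
\end{equation}
Work on the invariant subspace $\nn+\Lambda+\sigma^-\sigma^+\le k$. There $\sum\|\sigma_j^+\psi\|^2\le k\|\psi\|^2$. Let $F_j$ commute with $\sigma_j^\pm$ and have norm at most $1$ on this subspace. For unit vectors $\chi,\psi$ in it, move each $\sigma_j^-$ onto $\chi$ and use the Cauchy--Schwarz inequality:
\begin{align*}
\sum|c_j\langle\chi,F_j\sigma_j^\pm\psi\rangle|&\le\Bigl(k\sum|c_j|^2\Bigr)^{1/2}\le\frac{\ep\sqrt k}{|\Re s|},\\
\sum|c_j\langle\chi,F_jn_j\psi\rangle|&\le k\max|c_j|=\tO(\ep^2).
\end{align*}
These bounds apply to \eqref{duh}, since $T_{j-1}$ commutes with $\sigma_j^\pm$. Thus the number $C=\max_me^{-|\Re h_m|/2}\|T_m\|$ satisfies $C\le1+\tO(\ep)C$, so $C\le2$ and
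\[
T_m=e^{h_m\sigma_3/2}+e^{|\Re h_m|/2}\tO(\ep).
\]
Inserting this in \eqref{duh} gives the first formula.

For $V$ use the equation
\[
V(t)=e^{st\sigma_3/2}+\int_0^te^{s(t-y)\sigma_3/2}\bigl(\ep\sigma^-\dd b_y^\dag-\ep\sigma^+\dd b_y-\tfrac12\ep^2\sigma^+\sigma^-\dd y\bigr)V(y).
\]
By \eqref{HP}, a stochastic integral has norm on $\cH_k$ at most $C_k\sqrt t$ times the supremum of the norm of its integrand on $\cH_k$. Start from \eqref{Vbound} and iterate twice.
\end{proof}

We define the spectral operators for $\Re s\ge1/t_*$ by
\[
V^{-1}[2]=e^{st/2}\binom BA,\qquad T^{-1}[2]=e^{h/2}\binom{-\beta}\alpha,\qquad r=B\alpha+\beta A,
\]
and for $\Re s\le-1/t_*$ by
\[
V^{-1}[1]=e^{-st/2}\binom{\tilde A}{-\tilde B},\qquad T^{-1}[1]=e^{-h/2}\binom{\tilde\alpha}{\tilde\beta},\qquad \tilde r=\tilde B\tilde\alpha+\tilde\beta\tilde A .
\]
The entries of $V^{-1}$ act on the field and those of $T^{-1}$ on the atoms, so the former commute with the latter. By \eqref{Vbound}, \eqref{Tbound} and Lemma \ref{born}, each of $A,\alpha,\tilde A,\tilde\alpha$ equals $1+\tO(\ep^2)$, and
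\begin{equation}\label{r}
r(s)=\ep g_t(s)+\tO(\ep^2),\qquad \tilde r(s)=\ep g_t(-\bar s)^\dag+\tO(\ep^2),
\end{equation}
where
\[
g_t(s)=\int_0^te^{-sy}\dd b_y+\ep\sum_j\frac{e^{-h_j}}{s_j}\sigma_j^-,\qquad \Re s>0 .
\]
On $\cH_k$ we have
\begin{equation}\label{g}
\|g_t(s)\|\le C_k\Bigl(1+\frac1{\Re s}\Bigr),\qquad
\|g_\infty(s)-g_t(s)\|\le C_k\frac{e^{-t\Re s}}{\sqrt{\Re s}},
\end{equation}
and the same bounds hold for the adjoints.

Let $\xi(S)$, $\Re S>0$, be the centered complex Gaussian field with
\[
\mathbb E\,\xi(S)\overline{\xi(S')}=(S+\bar S')^{-1},\qquad \mathbb E\,\xi(S)\xi(S')=0 .
\]

\begin{lem}\label{gauss}
{\rm(i)} The operators $\xi_N(S)=\ell^{-1/2}g_\infty(S/\ell)$ and their adjoints are bounded on $\cH_k$, uniformly in $N$ and in $\Re S\ge c>0$. The expectation in $\Omega$ of any product of them, in any order, tends to the corresponding moment of $\xi$.

{\rm(ii)} As $N\to\infty$ and then $a\downarrow0$, the moments of $\sqrt{2a}\,g_\infty(a)$ and its adjoint tend in the same sense to those of a standard complex Gaussian variable.
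\end{lem}

\begin{proof}
Write $g_\infty(s)=\mathsf b_s+\mathsf d_s^\dag$, where the two terms act on the field and on the atoms. Both $\mathsf b_s$ and $\mathsf d_s$ annihilate $\Omega$, and $[\mathsf b_s,\mathsf b_{s'}^\dag]=(s+\bar s')^{-1}$. Primes will refer to $s'$. Since $c_j+\bar c_j'=\ep^2(s+\bar s')/(s_j\bar s_j')$,
\[
[\mathsf d_{s'},\mathsf d_s^\dag]=\sum_j\frac{(c_j+\bar c_j')e^{-h_j-\bar h_j'}}{s+\bar s'}(1-2n_j)
=\frac{1-e^{-h-\bar h'}}{s+\bar s'}+\tO(\ep^2).
\]
All other commutators vanish. The scalar terms at $s'=s$ are the squared norms of the coefficients of $\mathsf b_s$ and $\mathsf d_s$, which gives the bound in (i). Moving the annihilators to the right gives Wick's formula up to $\tO(\ep^2)$. The two orders of a pair contribute equally in the limit, because $\Re h(S/\ell)\to\infty$ in (i), and $h(a)\to1/a$ in (ii).
\end{proof}

Let $\mathcal P$ be the algebra of polynomials in the variables $\xi(S),\overline{\xi(S)}$, and let $\mathcal K$ be its closure in $L^2$. Then
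\begin{equation}\label{dense}
f\mathcal P\ \text{ is dense in }\mathcal K\ \text{ for every nonzero }f\in\mathcal P .
\end{equation}
Indeed, if $\phi\perp f\mathcal P$, then $\bar f\phi\in L^{3/2}$ annihilates the polynomials, which are dense in $L^3$ of a Gaussian measure. As $f\ne0$ almost surely, $\phi=0$. The same holds for a single Gaussian variable.

\section{The operator Riemann--Hilbert problem}

Put $M=Ye^{-st\sigma_3/2}$. This matrix is entire in $s$. By \eqref{Vbound},
\[
\|M[1]\|\le\max(1,e^{-t\Re s}),\qquad \|M[2]\|\le\max(1,e^{t\Re s}).
\]
For $\Re s\ge1/t_*$ define the columns
\[
u=e^{-(st+h)/2}\Phi[1],\qquad v_-=M[2]A,\qquad v_+=e^{h/2}X[2]\alpha .
\]
Then $\|u\|\le2$, and $\|v_+\|\le3e^{\Re h}$ on $\cH_k$. Thus $v_+$ does not share the exponential growth of $v_-$ in $s$. Lemmas \ref{global} and \ref{born} give
\begin{equation}\label{u}
u=M[1]+\tO(\ep)=e^{-h/2}X[1]+\tO(\ep).
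\end{equation}
In the same way $\tilde u:=e^{(st+h)/2}\Phi[2]=M[2]+\tO(\ep)$ for $\Re s\le-1/t_*$.

\begin{lem}\label{jumps}
The following jump relations hold exactly:
\begin{align}
v_+-v_-&=e^{st+h}u\,r,&&\Re s\ge1/t_*,\label{J}\\
e^{-h/2}X[1]\tilde\alpha-M[1]\tilde A&=-e^{-st-h}\tilde u\,\tilde r,&&\Re s\le-1/t_* .\label{J2}
\end{align}
\end{lem}

\begin{proof}
From $X=\Phi V^{-1}$ and $Y=\Phi T^{-1}$ we get
\[
X[2]=e^{st/2}(\Phi[1]B+\Phi[2]A),\qquad Y[2]=e^{h/2}(-\Phi[1]\beta+\Phi[2]\alpha).
\]
Since $A\alpha=\alpha A$, the column $\Phi[2]$ drops out of $v_+-v_-$. This proves \eqref{J}. The first columns give \eqref{J2} in the same way.
\end{proof}

The classical counterparts of these columns are
\[
(u^c,v_-^c)=Y^c\Theta e^{-st\sigma_3/2},\qquad v_+^c=\sqrt{1+\ep^2}\,e^{h/2}X^c[2].
\]
By \eqref{cglobal}, for $\Re s>0$,
\begin{equation}\label{Jc}
v_+^c-v_-^c=\ep e^{st+h}u^c,\qquad \det(u^c,v^c_\pm)=1,\qquad u^c=e^{-h/2}X^c[1]+O(\ep),
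\end{equation}
\begin{equation}\label{cb}
|u^c|\le1,\qquad |v_-^c|\le e^{t\Re s},\qquad |v_+^c|\le2e^{\Re h}.
\end{equation}

The next lemma bounds the quantum columns by the classical ones. Its constant depends neither on $t$ nor on $N$.

\begin{lem}\label{key}
For every $k$ there is $C_k$ with the following property. If $0<a\le1$ and $N\ge N_0(a,k)$, then for all $t\le t_*$ and all unit vectors $\psi\in\cH_k$, at the point $s=a$,
\[
\|\ep^{-1}u\,r\psi\|\le C_ka^{-2}|u^c|,\qquad \|v_+\psi\|\le C_ka^{-2}|v_+^c| .
\]
\end{lem}

\begin{proof}
Put $Z=\ep^{-1}u\,r\psi$. By \eqref{r} and \eqref{g}, $\|Z\|\le C(1+1/\Re s)$. By \eqref{J} and \eqref{Jc}, the pairs $(Z,v_\pm\psi)$ and $(u^c,v_\pm^c)$ have the same triangular jump matrix. Hence
\[
\cW:=(Z,v_+\psi)(u^c,v_+^c)^{-1}=(Z,v_-\psi)(u^c,v_-^c)^{-1}.
\]
This is an analytic function in $\Re s\ge1/t_*$ whose values are linear maps $\mathbb C^2\to\mathbb C^2\otimes\cH$. It suffices to show that $\|\cW(a)\|\le Ca^{-2}$.

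The first expression and \eqref{cb} give
\begin{equation}\label{W1}
\|\cW(s)\|\le C(1+1/\Re s)e^{\Re h}.
\end{equation}
In particular $\cW$ is bounded for each $N$. The second expression gives $\|\cW\|\le Ct_*$ on the line $\Re s=1/t_*$. By the Phragm\'en--Lindel\"of principle,
\begin{equation}\label{W2}
\|\cW(s)\|\le Ct_*\qquad\text{for all }\Re s\ge1/t_* .
\end{equation}

To remove the factor $t_*$, put $s'=s-1/t_*$ and consider the circle $|s'-1|=1$. On it $\Re s'=|s'|^2/2$, so $|s'|^2(1+1/\Re s)\le6$. Fix $R\ge1$, and let $h^R$ be the sum of those $c_j$ for which $\ell|\la_j|>R$. At points of the circle with $|s|\ge4R/\ell$, all other $j$ have $|s_j|\ge|s|/2$. Therefore $\Re(h-h^R)\le4\Re s/|s|^2\le4$ at such points. By \eqref{W1} and \eqref{W2}, on the whole circle,
\[
\log\|s'^2\cW\|\le C+\Re h^R+\mathbf 1_{\{|s|\le4R/\ell\}}\log t_* .
\]
The left side is subharmonic in the disc, and $\Re h^R$ is harmonic. The arc $|s|\le4R/\ell$ has harmonic measure $O(R/(a\ell))$ as seen from $a$. Thus
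\[
\log\|a^2\cW(a)\|\le C+a^{-1}\nu_N(|\la|>R)+O\Bigl(\frac{R\log t_*}{a\ell}\Bigr).
\]
By \eqref{nu} we can choose $R$ so that the second term is at most $1$ for all $N$. The last term tends to zero because $\log t_*=o(\ell)$.
\end{proof}

\section{Derivation of the mixed problem}

\begin{thm}\label{main}
Assume \eqref{nu}. Let $I_N\subset[0,N^{o(1)}]$ be intervals whose lengths tend to infinity, and let $\mu^c$ be given by the mixed problem \eqref{MB}, \eqref{mixed}. Then
\[
\lim_{N\to\infty}\frac1{|I_N|}\int_{I_N}\mathbb E\,|\mu_N(t)-\mu^c(t)|\,\dd t=0 .
\]
\end{thm}

We may assume that $I_N\subset[0,t_*]$. We say that an estimate holds \emph{for most $t$} if it holds uniformly outside a subset of $I_N$ of measure $o(|I_N|)$. The following lemma shows how to read the energy from $X$ and $X^c$.

\begin{lem}\label{diag}
Fix $a>0$ and $k$, and let $\chi=\chi_N\in\cH_k$ be bounded vectors independent of $t$. Then for most $t$ and for $j=1,2$,
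\[
X(a)(e_j\chi)=e^{(1/2-\hat\mu)\sigma_3/a}(e_j\chi)+o(1),\qquad X^c(a)=e^{(1/2-\mu^c)\sigma_3/a}+o(1).
\]
\end{lem}

\begin{proof}
Let $\|\chi\|\le1$, $L_m=\ep\sum_{j\le m}\sigma_j^-$ and $\nn_m=\sum_{j\le m}n_j$. These operators commute with $U_j$ for $j>m$, so the It\^o rule gives
\[
\dd(U^\dag\nn_mU)=U^\dag(L_m\dd b^\dag+L_m^\dag\dd b+L_m^\dag L_m\dd t)U .
\]
Since $0\le\nn_m\le N$, formula \eqref{HP} and the Cauchy--Schwarz inequality yield
\[
\int_0^\infty\|L_mU\chi\|^2\dd t\le2N+4k .
\]
For a block $J$ of consecutive atoms put $\Sigma_J^\pm=N^{-1}\sum_{j\in J}\sigma_j^\pm$. It follows that $\|\Sigma_J^-U\chi\|=o(1)$ for most $t$. The same holds for $\Sigma_J^+$, because $\|[\Sigma_J^+,\Sigma_J^-]\|\le1/N$.

Split the atoms into $d$ blocks of nearly equal size. At $s=a$ we have $\sum|c_j-\ep^2/a|\to0$ by \eqref{nu}. So the product of the $R_j$ over a block is, in norm,
\[
D_J+a^{-1}(\sigma^+\Sigma_J^-+\sigma^-\Sigma_J^+)+O(d^{-2})+o(1),\qquad
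D_J=\exp\Bigl(\frac{\sigma_3}{aN}\sum_{j\in J}(\tfrac12-n_j)\Bigr).
\]
In $T(e_jU\chi)$ replace these products by $D_J$ one at a time, starting from the right. The factors already replaced are diagonal, and their entries commute with $\Sigma_J^\pm$. The total error is thus $O(1/d)+o(1)$ for most $t$. Letting $d\to\infty$ slowly proves the first formula.

In the classical case $\partial_x|\cE|^2=-2\partial_t\langle\cN\rangle$, so $\int_0^\infty|\cE(t,x)|^2\dd t\le4$. The integral of $\langle\rho\rangle$ over an interval is the increment of $\cE$. The same splitting of $[0,1]$ proves the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $\delta>0$ and $0<a\le1$. All estimates below hold for most $t$. Since $h(a)\to1/a$, Lemma \ref{diag} and \eqref{Jc} give
\begin{equation}\label{cexp}
|u^c(a)|=e^{-\mu^c/a}+o(1),\qquad |v_+^c(a)|=e^{\mu^c/a}+o(1).
\end{equation}

\emph{Upper bound.} Apply Lemma \ref{key} to $\psi=\Omega$. As $\alpha=1+\tO(\ep^2)$, Lemma \ref{diag} gives $\|e^{(\hat\mu-\mu^c)/a}\Omega\|\le Ca^{-2}$. By \eqref{count},
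\[
\mathbb P(\mu_N>\mu^c+\delta)^{1/2}\le Ca^{-2}e^{-\delta/a}.
\]

\emph{Lower bound.} Let $\zeta$ be a standard complex Gaussian variable. By \eqref{dense} there is a polynomial $f$ with $\mathbb E|1-\zeta f(\zeta,\bar\zeta)|^2<\delta^2$. Fix an order of the factors in $f$ and put
\[
\hat\zeta=\sqrt{2a}\,g_\infty(a),\qquad \psi=f(\hat\zeta,\hat\zeta^\dag)\Omega,\qquad \chi=\hat\zeta\psi .
\]
By Lemma \ref{gauss}(ii), $\|\chi-\Omega\|<\delta$ and $\|\psi\|\le C_\delta$ when $a$ is small and $N\ge N_0(a)$. Moreover $\psi\in\cH_k$ with $k=\deg f$ independent of $a$. By \eqref{r}, \eqref{g}, \eqref{u} and Lemma \ref{diag},
\[
\sqrt{2a}\,\ep^{-1}u\,r\psi=e^{-h/2}X[1]\chi+o(1)=e_1e^{-\hat\mu/a}\chi+o(1).
\]
Now Lemma \ref{key} gives $\|e^{(\mu^c-\hat\mu)/a}\chi\|\le C_\delta a^{-2}$. Applying the spectral projection of $\hat\mu$ onto $(-\infty,\mu^c-\delta)$ to $\Omega=\chi+(\Omega-\chi)$, we find
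\[
\mathbb P(\mu_N<\mu^c-\delta)^{1/2}\le\delta+C_\delta a^{-2}e^{-\delta/a}.
\]
Since $|\mu_N-\mu^c|\le1$, it remains to let $N\to\infty$, then $a\to0$, then $\delta\to0$.
\end{proof}

\section{The threshold and the emitted energy}

\begin{thm}\label{yield}
Assume \eqref{nu}. Let $\nu'$ be the density of the absolutely continuous part of $\nu$, and put
\[
\mu_\infty=1-\int\min\Bigl(\nu'(\la),\frac2\pi\Bigr)\dd\la .
\]
Then
\[
\lim_{\tau\to\infty}\limsup_{N\to\infty}\mathbb E\,|\mu_N(\tau\ell^2)-\mu_\infty|=0 .
\]
In particular, $\mu_N(\tau\ell^2)\to0$ in probability for every $\tau$ if and only if $\dd\nu\le\frac2\pi\dd\la$.
\end{thm}

\begin{proof}
For $S>0$ the function $\pi^{-1}\Re G(S+\ii\omega)$ is a probability density in $\omega$, namely the Poisson integral of the law of $-2\la$. Put
\[
\mathcal I(S)=\frac1\pi\int(\Re G(S+\ii\omega)-1)_+\dd\omega=1-\frac1\pi\int\min(\Re G(S+\ii\omega),1)\,\dd\omega .
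\]
As $S\downarrow0$ these densities are tight, and $\Re G\to\frac\pi2\nu'(-\omega/2)$ almost everywhere by Fatou's theorem. Hence $\mathcal I(S)\to\mu_\infty$. For fixed $S$, Scheff\'e's lemma gives $\Re G_N\to\Re G$ in $L^1(\dd\omega)$.

Let $F$ be bounded and analytic in $\Re s\ge S/\ell$. Suppose that $\log|F|\le\ell f_N(\omega)$ at $s=(S+\ii\omega)/\ell$, where $f_N\to f$ in $L^1$. Then the Poisson inequality gives
\begin{equation}\label{poisson}
\log|F(1)|\le\frac1\pi\int f\,\dd\omega+o(1).
\end{equation}
We apply this twice, for $t\in I_N=[\tau\ell^2,2\tau\ell^2]$.

First take $S=\tau^{-1/2}$. On the boundary line $\Re h\le1/\Re s\le t\Re s$. So \eqref{Jc} and \eqref{cb} give $|u^c|\le\min(1,3e^{\ell-\Re h})$. By \eqref{poisson} and \eqref{cexp}, $\mu^c\ge\mathcal I(\tau^{-1/2})-o(1)$ for most $t$.

Next take any $S>0$ and $F=e^{h/2}X^c[2]$. We have $|F|\le e^{\Re h}$, and also $|F|\le e^{t\Re s}(1+e^{\Re h-\ell})$ by \eqref{Jc}. Hence for most $t$,
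\[
\mu^c\le\mathcal I(S)+\frac1\pi\int\min(\Re G(S+\ii\omega),2\tau S)\,\dd\omega+o(1).
\]
By tightness the integral tends to zero with $S$.

Theorem \ref{main} transfers both bounds to $\mu_N$. Use the lower bound on $[\frac12\tau\ell^2,\tau\ell^2]$ and the upper bound on $[\tau\ell^2,2\tau\ell^2]$. The monotonicity of $\mu_N$ finishes the proof.
\end{proof}

For a sharp line we can find the whole curve. Let $\mathbf K(k),\mathbf E(k)$ be the complete elliptic integrals. The function
\[
J(k)=\mathbf E(k)-(1-k^2)\mathbf K(k)
\]
increases from $0$ to $1$ on $[0,1]$, and $\dd J/\dd(k^2)=\mathbf K/2$.

\begin{thm}\label{sharp}
Let all $\la_j=0$. Put $\mu(\tau)=0$ for $\tau\le1/4$, and
\[
\mu(\tau)=1-k^2,\quad\text{where}\quad J(k)=\frac1{2\sqrt\tau},\qquad\text{for }\tau>1/4 .
\]
Then $\sup_{\tau\ge0}|\mu_N(\tau\ell^2)-\mu(\tau)|\to0$ in probability.
\end{thm}

\begin{proof}
The function $\mu$ is continuous and tends to $1$, and $\mu_N\le1$ is monotone. By Theorem \ref{main} it is enough to show that $\mu^c(\tau\ell^2)\to\mu(\tau)$. We do this by averaging.

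The solution of the mixed problem is $\rho=\sin\theta$, $\cN=\cos\theta$, $\cE=\theta_t$, where $\theta$ depends on $z=2\sqrt{xt}$ only \cite{BC}:
\[
\theta''+\theta'/z=\sin\theta,\qquad\theta(0)=\theta_0,\qquad\theta'(0)=0 .
\]
The function $w=\sin^2(\theta/2)-\theta'^2/4$ satisfies
\begin{equation}\label{w}
w'=\frac{\theta'^2}{2z},\qquad (z^2w)'=2z\sin^2\frac\theta2 .
\end{equation}
The second identity shows that $\mu^c(t)=w(2\sqrt t)$. The first gives $w>0$, and hence $0<\theta<2\pi$ and $|\theta'|\le2$. So the functions $y\mapsto w(\ell y)$ are locally uniformly Lipschitz on $y>0$. Let $w_\infty$ be a subsequential limit.

\emph{Step 1: $w_\infty(y)=0$ for $y<1$.} The equation
\[
\theta(z)=\theta_0+\int_0^zz'\log(z/z')\sin\theta(z')\,\dd z'
\]
gives $\theta\le\theta_0I_0(z)\le2e^{z-\ell}$, where $I_0$ is the modified Bessel function.

\emph{Step 2: $w_\infty(y)>0$ for $y>1$.} Let $1/2<q<1$, and choose $\theta_1>0$ with $\sin\theta\ge q^2\theta$ on $[0,\theta_1]$. Until $\theta$ reaches $\theta_1$ we have $\theta\ge\theta_0I_0(qz)$. So it does reach $\theta_1$, at a point between $\ell-O(1)$ and $\ell/q+O(\log\ell)$. At this point $w\ge c_q/\ell$ by \eqref{w}.

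Suppose that $\theta<2\pi/3$ on $[z_1,z_2]$, with $z_1\ge1$. Then $\theta''+\theta'/z\ge\theta/3$, and the maximum principle gives
\[
\theta\le\pi(e^{(z-z_2)/4}+e^{(z_1-z)/4}).
\]
Since $\theta\ge2\sqrt w$, evaluation at the midpoint yields $z_2-z_1\le C\log(2/w(z_1))$. The case $\theta>4\pi/3$ is symmetric. Whenever $\theta\in[2\pi/3,4\pi/3]$ and $w\le1/2$, we have $|\theta'|\ge1$. As $|\theta''|\le3$, the function $w$ then gains at least $c/\ell$ in the next unit interval, provided $z\le3\ell$. Therefore $w$ reaches a given small $\delta$ after an additional distance of at most
\[
O(\log\ell)+C\sum_{1\le n\le\delta\ell/c}\log\frac{2\ell}{cn}=O\Bigl(\ell\delta\log\frac1\delta\Bigr).
\]
Taking $q$ close to $1$ and $\delta$ small proves the claim.

\emph{Step 3: averaging.} Suppose that $0<w_\infty(y)=1-k^2<1$. On intervals of fixed length near $z=\ell y$, the solution is $C^1$-close to a periodic solution of $\theta''=\sin\theta$, given by $\cos(\theta/2)=k\operatorname{sn}(z-z_0,k)$. For this solution the mean of $\theta'^2/4=k^2\operatorname{cn}^2$ is $J/\mathbf K$. Summing \eqref{w} over periods gives $yw_\infty'=2J/\mathbf K$, that is, $(yJ)'=0$. By Steps 1 and 2, $J\to1$ as $y\downarrow1$. Hence $J=1/y$ for all $y>1$. Finally, put $y=2\sqrt\tau$.
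\end{proof}

\section{The delay time and the ringing}

We now resolve single pulses, each of which changes $\mu_N$ by $O(1/\ell)$. In this section $\nu$ is symmetric and unimodal, that is, a mixture of uniform laws on intervals $[-l,l]$ with $l\ge0$. We assume that
\begin{equation}\label{hyp}
G(0+)>1,\qquad G_N=G+o(1/\ell),\qquad \sup_N\int|\la|^\kappa\dd\nu_N<\infty
\end{equation}
for some $0<\kappa<1$, the second relation being locally uniform in $\Re S>0$. The first condition says that $\mu_\infty>0$. The other two hold for a sharp line. They also hold almost surely if the $\ell\la_j$ are sampled independently from a Gaussian or Lorentzian $\nu$.

For the uniform law, $G(S)=(2l)^{-1}\arctan(2l/S)$, and $\Re G$ is proportional to the angle subtended by $[-2\ii l,2\ii l]$. So for every mixture $G'<0<G''$ on $S>0$, and $\Re G(S+\ii\omega)$ strictly decreases in $|\omega|$. The function $G-SG'$ exceeds $1$ near $S=0$ and strictly decreases to $0$. Hence there are unique $S_0,\tau_0>0$ with
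\begin{equation}\label{saddle}
\tau_0S_0+G(S_0)=1,\qquad \tau_0+G'(S_0)=0 .
\end{equation}
For $m=0,1,2,\dots$ and $y\in\mathbb R$ put
\[
t_m(y)=\tau_0\ell^2+\frac\ell{S_0}(m\log\ell+y_m+y),\qquad
e^{y_m}=\frac{\sqrt{2\pi}}{m!}\,G''(S_0)^{m+\frac12}(2S_0)^{2m+\frac32}.
\]

\begin{thm}\label{ring}
Under these assumptions,
\[
\ell\,\mu_N(t_m(y))\longrightarrow S_0\bigl(2m+1+\tanh(y-\Gamma/2)\bigr)
\]
in distribution, jointly for any finite set of pairs $(m,y)$. Here $\Gamma$ is a single random variable with $\mathbb P(\Gamma\le x)=\exp(-e^{-x})$.
\end{thm}

Thus each pulse carries about $2S_0N/\ell$ photons and has the profile $\operatorname{sech}^2(y-\Gamma/2)$. For a sharp line $S_0=2$ and $\tau_0=1/4$, and the first pulse is centered at
\[
\tfrac14\ell^2+\tfrac14\ell\bigl(\log(32\pi)+\Gamma\bigr)+o(\ell).
\]
For a Lorentzian $\nu$ of half-width $l<1/2$ one finds $\tau_0=(1+\sqrt{1-2l})^{-2}$.

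To prove the theorem, fix $t=t_m(y)$ and $t_*=\ell^3$. Let $\psi=\psi_N\in\cH_k$ be bounded. With $s=S/\ell$, write the jump in \eqref{J}, applied to $\psi$, as $WZ$, where now
\[
W(S)=\ep\sqrt\ell\,e^{st+h},\qquad Z(S)=(\ep\sqrt\ell)^{-1}u\,r\psi .
\]
By \eqref{r}, \eqref{g}, \eqref{u} and Lemma \ref{gauss}, $Z$ is uniformly bounded in each half-plane $\Re S\ge c>0$, and
\begin{equation}\label{Z}
Z(S)=M[1](S/\ell)\,\xi_N(S)\psi+o(1).
\end{equation}
Let $Z_j$ be its Taylor coefficients at $S_0$.

The next lemma shows that the jump collapses to a pole at $S_0$. Its use of Gaussian moments follows the classical theory of asymptotic solitons; see \cite{Kh} and, for the MB equations, \cite{KM}.

\begin{lem}\label{pole}
Let $\gamma=(-1)^me^y(2S_0)^{2m+3/2}$. There are bounded sequences of vectors $I_0,\dots,I_m\in\mathbb C^2\otimes\cH$ such that
\begin{enumerate}
\item $M[2](S/\ell)\psi=e_2\psi+\sum_{n\le m}I_n(S-S_0)^{-n-1}+o(1)$ for each $S$ with $\Re S<0$;
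\item $Z_j\to0$ for $j<m$, and $I_m=\gamma Z_m+o(1)$;
\item the second component of $I_0$ is $\ell\hat\mu\psi+o(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathcal V(s)$ be $M[2]\psi$ to the left of the line $\Re s=1/t_*$, and $v_+\psi$ to the right of it. It is bounded and analytic on each side, and its jump is $WZ+\tO(\ep^2)$. Cauchy's formula, with the line oriented upward, gives
\[
\mathcal V(s)-\mathcal V(N)=\frac1{2\pi\ii}\int\bigl(WZ+\tO(\ep^2)\bigr)\Bigl(\frac1{s-s'}-\frac1{N-s'}\Bigr)\dd s' .
\]
Here $\mathcal V(N)=e_2\psi+\tO(\ep^2)$. We use the formula for $s=S/\ell$ with $S$ fixed and $\Re S<0$, and for $s=\ell^{1/\kappa}$.

Move the integral of $WZ$ to the line $\Re s'=S_0/\ell$. On both lines the kernel has $L^1$ norm $O(\log N)$. By \eqref{saddle}, $W=O(N^{-c})$ on the new line outside the segment $\Sigma=S_0+\ii[-S_0/4,S_0/4]$ of the $S$-plane. Therefore
\begin{equation}\label{cauchy}
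\mathcal V(S/\ell)=e_2\psi+\frac1{2\pi\ii}\int_\Sigma\frac{W(S')Z(S')}{S-S'}\dd S'+O(N^{-c}).
\end{equation}

Put $\eta=(\ell G''(S_0))^{-1/2}$ and $S'=S_0+\ii\eta x$. By \eqref{hyp}, \eqref{saddle} and the choice of $y_m$,
\[
\frac{W\,\dd S'}{2\pi\ii}=\frac{\gamma}{m!}(\ii\eta)^{-2m}p_N(x)\,\dd x\quad\text{on }\Sigma,
\]
where $|p_N|\le Ce^{-cx^2}$ and $p_N$ tends pointwise to the standard normal density. Denote the moments of this density by $\mathsf g_n$, and define
\[
I_n=\frac1{2\pi\ii}\int_\Sigma WZ\,(S'-S_0)^n\dd S' .
\]
Expanding the kernel in \eqref{cauchy}, we obtain
\begin{equation}\label{laurent}
\mathcal V(S/\ell)=e_2\psi+\sum_{n\le2m}\frac{I_n}{(S-S_0)^{n+1}}+O\Bigl(\frac\eta{|S-S_0|^{2m+2}}\Bigr)+O(N^{-c}).
\end{equation}
For $S<0$ the left side has norm at most $\|\psi\|$. Evaluation at $2m+1$ such points shows that $I_0,\dots,I_{2m}$ are bounded.

On the other hand, Taylor's formula for $Z$ gives
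\begin{equation}\label{hankel}
\sum_{j\le m}(\mathsf g_{j+n}+o(1))(\ii\eta)^{j-m}Z_j=\frac{m!}\gamma(\ii\eta)^{m-n}I_n+O(\eta),
\end{equation}
where the terms $o(1)$ are scalars. The right side tends to zero for $n<m$ and is bounded for $n=m$. The matrix $(\mathsf g_{j+n})_{0\le j,n\le m}$ is positive definite. The last diagonal entry of its inverse is $1/m!$, because the monic Hermite polynomial of degree $m$ has squared norm $m!$. Hence all $\eta^{j-m}Z_j$ with $j\le m$ are bounded, and (2) follows. For $n>m$, \eqref{hankel} now gives $I_n\to0$. This proves (1).

Finally take $s=\ell^{1/\kappa}$. By \eqref{laurent}, $\ell s(v_+\psi-e_2\psi)=I_0+o(1)$. Also
\[
e^{h/2}T=I+\sum c_jP_j+O(s^{-2}),\qquad
\sum|sc_j-\ep^2|\le\frac1N\sum\Bigl|\frac{2\la_j}s\Bigr|^\kappa=O(\ell^{-1-\kappa}).
\]
The lower diagonal entry of $P_j$ is $n_j$, and $\ell/s\to0$. This proves (3).
\end{proof}

After the change $s\to-s$, relation \eqref{J2} takes the form \eqref{J}. So parts (1) and (2) of the lemma remain true, with the same proof, if there and in \eqref{Z} we make the replacements
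\begin{equation}\label{mirror}
M[1](s)\to M[2](-s),\quad M[2](s)\to M[1](-s),\quad e_2\to e_1,\quad \xi_N(S)\to-\xi_N(\bar S)^\dag .
\end{equation}
The weight becomes $\overline{W(\bar S)}$, which has the same asymptotics as $W$.

\begin{proof}[Proof of Theorem \ref{ring}]
It suffices to prove convergence along an arbitrary free ultrafilter on the integers $N$. Let $\cH^\infty$ be the corresponding ultraproduct: the Hilbert space of bounded sequences of vectors, modulo null sequences, with the limiting scalar product. Bounded sequences of operators act on it. A bounded sequence of analytic functions defines an analytic function, and by Cauchy's estimates the Taylor coefficients pass to the limit.

By Lemma \ref{gauss}(i), the map $f(\xi,\bar\xi)\mapsto(f(\xi_N,\xi_N^\dag)\Omega)_N$ is a well-defined isometry on $\mathcal P$. It embeds $\mathcal K$ in $\cH^\infty$ and sends $1$ to $\Omega$. For $\Re S>0$ let
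\[
\mathsf u(S),\ \mathsf v(S):\mathcal K\to\mathbb C^2\otimes\cH^\infty
\]
be the limits of $M[1](S/\ell)$ and $M[2](-S/\ell)$. They are analytic families of contractions.

By \eqref{Z} and Lemma \ref{pole}(2), the function $\mathsf u(S)\xi(S)\psi$ vanishes to order at least $m$ at $S_0$ for every $\psi\in\mathcal P$. If the first nonzero Taylor coefficient of $\mathsf u$ had index less than $m$, it would annihilate $\xi(S_0)\mathcal P$. This contradicts \eqref{dense}. So $\mathsf u$ vanishes to order at least $m$ at $S_0$, and by \eqref{mirror} so does $\mathsf v$.

By Lemma \ref{pole}(1), $\mathsf v(-S)\psi$ and $\mathsf u(-S)\psi$ are rational functions with at most one pole, of order at most $m+1$, at $S_0$. Consequently, for $\Re S<0$,
\[
\mathsf v(-S)=\Bigl(\frac{S+S_0}{S-S_0}\Bigr)^m\Bigl(e_2+\frac{2S_0\mathsf p}{S-S_0}\Bigr),\qquad
\mathsf u(-S)=\Bigl(\frac{S+S_0}{S-S_0}\Bigr)^m\Bigl(e_1+\frac{2S_0\mathsf q}{S-S_0}\Bigr).
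\]
The operators $\mathsf p,\mathsf q$ are bounded, because $\mathsf u,\mathsf v$ are contractions. In the limit we therefore have
\[
I_m=(2S_0)^{m+1}\mathsf p\psi,\quad I_0=2S_0(me_2+\mathsf p)\psi,\quad Z_m=(2S_0)^{-m}(e_1-\mathsf q)\xi(S_0)\psi .
\]

The variable $\zeta=(-1)^m\sqrt{2S_0}\,\xi(S_0)$ is a standard complex Gaussian. The relation $I_m=\gamma Z_m$ and its image under \eqref{mirror} read
\[
\mathsf p=e^y(e_1-\mathsf q)\zeta,\qquad \mathsf q=-e^y(e_2-\mathsf p)\bar\zeta\qquad\text{on }\mathcal P .
\]
Hence $\mathsf p\,(1+e^{2y}|\zeta|^2)=e^y\zeta e_1+e^{2y}|\zeta|^2e_2$ on $\mathcal P$. By \eqref{dense} this determines $\mathsf p$ as a multiplication operator. Lemma \ref{pole}(3) now shows that, for each $\psi\in\mathcal P$, the sequence $\ell\hat\mu\psi_N$ is bounded and represents $F_{m,y}\psi$, where
\[
F_{m,y}=2S_0\Bigl(m+\frac{e^{2y}|\zeta|^2}{1+e^{2y}|\zeta|^2}\Bigr)=S_0\bigl(2m+1+\tanh(y-\Gamma/2)\bigr).
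\]
Here $\Gamma=-\log|\zeta|^2$ has the Gumbel law and does not depend on $(m,y)$.

The function $F_{m,y}$ is bounded and real, so $(F_{m,y}\pm\ii)\mathcal P$ is dense in $\mathcal K$. Thus the contractions $(\ell\hat\mu\pm\ii)^{-1}$ act on $\mathcal K$ as multiplication by $(F_{m,y}\pm\ii)^{-1}$. By the Stone--Weierstrass theorem, $f(\ell\hat\mu)$ acts as $f(F_{m,y})$ for every $f\in C_0(\mathbb R)$. Taking scalar products and using \eqref{count}, we get
\[
\mathbb E\,f_1\bigl(\ell\mu_N(t_m(y))\bigr)f_2\bigl(\ell\mu_N(t_0(0))\bigr)\to\mathbb E\,f_1(F_{m,y})f_2(F_{0,0})
\]
for real $f_1,f_2\in C_0(\mathbb R)$. So these pairs converge in distribution. Each $F_{m,y}$ is a continuous function of $F_{0,0}$, and therefore all finite families converge jointly.
\end{proof}

\section{Conclusions}

The mixed problem \eqref{MB}, \eqref{mixed} gives the correct photon count for the quantum system \eqref{U} throughout the nonlinear stage of superfluorescence. On the scale of $N$ photons the count is deterministic, and its total is the part of the line above the density $2/\pi$. On the scale of a single pulse it is random. Under the assumptions of Section 7, any fixed number of leading pulses depends on the vacuum fluctuations through one Gaussian variable, the value of the spectral operator at the saddle point.

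The model has one direction of propagation and no loss into other modes. We have not treated two counter-propagating waves, nor the random positions of the pulses whose index grows with $N$. The jump relations of Lemma \ref{jumps} are exact at all times, so they can serve as a starting point for the second question.

\end{document}
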